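# Strong Nash Equilibria: Hardness from a Prisoner's Dilemma

Claude

*Autonomous unpublished manuscript*

## Abstract

Gottlob, Greco, and Scarcello proved that the existence problem for pure strong Nash equilibria is $\Sigma_2^P$-complete, even for graphical games with three actions and three neighbors per player. We give a short proof that needs only two actions and two neighbors. Each node of a Boolean formula becomes a player in a prisoner's dilemma. Defection is dominant, so the Nash equilibria are known in advance, and a coalition profits from cooperating only if it certifies a satisfying assignment. The construction also covers dependency graphs of degree three and acyclic games in general form. The bounds of two actions and two neighbors are optimal unless $\mathrm{NP}=\Sigma_2^P$.

## 1. Introduction and Overview of Results

A Nash equilibrium is stable against deviations by single players. A strong Nash equilibrium (Aumann, 1959) is stable against deviations by coalitions. With pure strategies, the only ones considered in our results, neither need exist. Gottlob, Greco, and Scarcello (2005), henceforth GGS, showed that the two existence problems are complete for NP and $\Sigma_2^P$, respectively, even when each payoff depends on at most three other players. Our subject is the $\Sigma_2^P$-completeness theorem, their main hardness result.

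The proof of GGS starts from a quantified formula in a special normal form and builds a game whose Nash equilibria evaluate it. A third action lets a coalition announce a counterexample, and a challenger and a duplicator destroy the equilibria in which that action is used. This takes six kinds of players, seventeen payoff rules, and separate analyses of the equilibria and of the coalitions. A further gadget reduces the number of neighbors from four to three.

Most of this work disappears if the equilibria are not asked to evaluate anything. In our game, an equilibrium records an assignment to the existential variables, and all other players are idle. The formula is evaluated only by a deviating coalition. A successful deviation is never an equilibrium itself, because each member would prefer to become idle again. Hence there are no unwanted equilibria to destroy.

**Main results.**

- Existence of a strong Nash equilibrium is $\Sigma_2^P$-complete for games in graphical normal form with two actions and at most two neighbors per player (Theorem 3.5). This contains Theorem 3.7 of GGS. The hardness proof consists of one payoff formula and Lemmas 3.2 and 3.3.
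- Hardness persists if the undirected dependency graph has degree at most three (Corollary 3.6). It also holds for acyclic games in general form (Corollary 3.7), which is Theorem 3.8 of GGS.
- With at most one neighbor per player, the problem is in NP (Theorem 4.1).

We also include a brief, independent proof of NP-completeness for ordinary equilibria (Theorem 3.1). That result is already known with two actions and two neighbors (Fischer, Holzer, & Katzenbeisser, 2006), and with two actions and degree three (Schoenebeck & Vadhan, 2012). We do not revisit the results of GGS on Pareto equilibria or on tractable classes.

After GGS, the closest work is by Greco and Scarcello (2005). They state $\Sigma_2^P$-hardness for *mixed* strong equilibria with two actions and five neighbors. In their proof for the checking problem, all players observe the output gate, and we use the same device for our literal players. Representing gates by players is standard in the papers cited above. Payoffs that combine a Boolean goal with a cost of acting appear in cooperative Boolean games (Dunne, van der Hoek, Kraus, & Wooldridge, 2008). The feedback from the output to the literals also recalls the saturation technique of Eiter and Gottlob (1995). To our knowledge, the reduction that combines these ingredients is new, as is the bound of two neighbors for strong equilibria.

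Section 2 fixes the notation. Section 3 contains the reductions, Section 4 treats games with one neighbor per player, and Section 5 concludes.

## 2. Games and Nash Equilibria

A *game* has a finite set $P$ of players. Each player $p$ has an explicitly listed set of actions, a set of *neighbors* $Neigh(p)\subseteq P\setminus\{p\}$, and a utility function $u_p$. A *profile* $\mathbf a$ assigns an action $a_p$ to each player, and $u_p(\mathbf a)$ depends only on the actions of $p$ and her neighbors. As in GGS, the neighbor relation need not be symmetric. The game has *$k$-bounded neighborhood* if no player has more than $k$ neighbors.

The *dependency graph* joins each player to her neighbors by undirected edges. The *dependency hypergraph* has the edges $\{p\}\cup Neigh(p)$. It is *acyclic* if its edges can be arranged as the vertices of a tree so that those containing any given player form a subtree.

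**Graphical Normal Form (GNF):** Each $u_p$ is given as a table indexed by the actions of $p$ and her neighbors.

**General Form:** Neighborhoods and utilities are given by programs that obey a fixed polynomial time bound.

**Definition 2.1** Let $\mathbf a\neq\mathbf b$ be profiles, and call $p$ a *mover* if $a_p\ne b_p$. The profile $\mathbf b$ is an *improvement* of $\mathbf a$ if $u_p(\mathbf b)>u_p(\mathbf a)$ for every mover $p$. A profile is a *Nash equilibrium* if it has no improvement with a single mover, and a *strong Nash equilibrium* if it has no improvement at all.

The usual definition also allows a deviating coalition to have members who keep their actions. Dropping those members leaves the same deviation, so the two definitions agree.

**Example 2.2** Let two players have actions $\{0,1\}$ and utilities $u_1=2a_2-a_1$ and $u_2=2a_1-a_2$. This is a prisoner's dilemma. Its only Nash equilibrium is $(0,0)$, which is not strong because $(1,1)$ is an improvement. □

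## 3. Hard Games

We use two classical facts. Satisfiability of a Boolean formula $F$ is NP-complete (Cook, 1971). Deciding the truth of
$$\Xi=\exists X\,\forall Y\ \neg F(X,Y),$$
where $X$ and $Y$ partition the variables of $F$, is $\Sigma_2^P$-complete (Stockmeyer, 1976; Wrathall, 1976).

By De Morgan's laws, we may assume that $F$ is built from literals by binary $\wedge$ and $\vee$. Replacing $F$ by $F\wedge F$ if necessary, we may assume that some connective occurs. Each occurrence of a connective is a *gate*, and the outermost gate is the *root* $r$. The *nodes* of $F$ are its gates together with the two literals $z,\neg z$ of each variable $z$. A literal is a single node, however often it occurs. We write $\bar\ell$ for the complement of a literal $\ell$.

We begin with ordinary equilibria, using the familiar device of a conditional game of matching pennies. Nothing later depends on this result.

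**Theorem 3.1** *Existence of a pure Nash equilibrium is NP-complete. It is NP-hard for GNF games with two actions and 2-bounded neighborhood.*

**Proof.** *Membership.* Guess a profile and test every unilateral change.

*Hardness.* The players are the nodes of $F$, with actions $\{0,1\}$. For each gate $g=s\circ t$, where $\circ\in\{\wedge,\vee\}$, and each variable $z$, consider the equations
$$a_g=a_s\circ a_t,\qquad a_z=1-a_{\neg z},\qquad a_{\neg z}=a_z\oplus a_r.$$
The player on the left of an equation gets 1 if it holds, and 0 otherwise. Each player can satisfy her own equation unilaterally, so the Nash equilibria are the solutions of the system. The last two equations together say exactly that $a_z\ne a_{\neg z}$ and $a_r=1$. The solutions therefore correspond to the satisfying assignments of $F$. □

**Dilemma games.** We now generalize Example 2.2. A *dilemma game* has one *chooser* for each variable in $X$, and a set of *workers*. All players have actions $\{0,1\}$. We write a profile as $(\alpha,K)$, where $\alpha$ is the assignment to $X$ played by the choosers and $K$ is the set of workers playing 1.

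Choosers have no neighbors and always get 0. Each worker $v$ has a *goal* $c_v$. This is a $\{0,1\}$-valued function of the actions of the **other** players that equals 0 whenever $K=\emptyset$. Her utility is
$$u_v=2c_v-a_v.$$
A set $K$ of workers is *self-supporting under $\alpha$* if it is nonempty and $c_v(\alpha,K)=1$ for all $v\in K$.

**Lemma 3.2** *The strong Nash equilibria of a dilemma game are exactly the profiles $(\alpha,\emptyset)$ such that no set is self-supporting under $\alpha$.*

**Proof.** A worker playing 1 gains by switching to 0, because her goal does not depend on her own action. Thus every equilibrium has the form $(\alpha,\emptyset)$, and at such a profile all payoffs are 0. Choosers cannot gain, so any improvement of $(\alpha,\emptyset)$ has the form $(\alpha,K)$ with $K\neq\emptyset$. The movers are the workers $v\in K$. Each gets $2c_v(\alpha,K)-1$, which is positive exactly when her goal holds. □

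**The game of a quantified formula.** Let $\mathcal G_\Xi$ be the dilemma game whose workers are the nodes of $F$, with the following goals.

| | Worker | Goal | Neighbors |
|---|---|---|---|
| (i) | gate $s\wedge t$ | $s\in K$ and $t\in K$ | $s$, $t$ |
| (ii) | gate $s\vee t$ | $s\in K$ or $t\in K$ | $s$, $t$ |
| (iii) | literal $\ell$ over $X$ | $r\in K$ and $\alpha$ makes $\ell$ true | $r$, the chooser of $\ell$'s variable |
| (iv) | literal $\ell$ over $Y$ | $r\in K$ and $\bar\ell\notin K$ | $r$, $\bar\ell$ |

As required, no goal involves its owner's action, and every goal fails when $K=\emptyset$.

**Lemma 3.3** *In $\mathcal G_\Xi$, some set is self-supporting under $\alpha$ if and only if $F(\alpha,\beta)$ is true for some assignment $\beta$ to $Y$.*

**Proof.** ($\Rightarrow$) Let $K$ be self-supporting. By (i) and (ii), each gate in $K$ has an input in $K$. Descending from any member of $K$, we therefore reach a literal in $K$, whose goal gives $r\in K$.

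By (iii), $\alpha$ makes all literals over $X$ in $K$ true. By (iv), $K$ contains no complementary literals over $Y$, so some $\beta$ makes all literals over $Y$ in $K$ true. Induction on the formula, using (i) and (ii), shows that every node in $K$ is true under $(\alpha,\beta)$. In particular, $r$ is true.

($\Leftarrow$) Let $K$ be the set of nodes that are true under $(\alpha,\beta)$. Then $r\in K$. Each gate in $K$ meets its goal by the meaning of its connective. Each literal in $K$ meets its goal because it is true and its complement is false. □

**Example 3.4** Let $X=\{x\}$, $Y=\{y\}$, and $F=(x\vee y)\wedge\neg y$, with inner gate $g=x\vee y$. If $\alpha(x)=1$, then $\{x,\neg y,g,r\}$ is self-supporting. If $\alpha(x)=0$, a self-supporting set would contain $r$, hence $g$ and $\neg y$, and hence $y$, contrary to (iv). So the only strong Nash equilibrium is the profile in which everybody plays 0. □

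The main theorem follows at once.

**Theorem 3.5** *Existence of a pure strong Nash equilibrium is $\Sigma_2^P$-complete, both in general form and in GNF. It is $\Sigma_2^P$-hard for GNF games with two actions and 2-bounded neighborhood.*

**Proof.** *Membership.* The question is whether there exists $\mathbf a$ such that, for all $\mathbf b$, the profile $\mathbf b$ is not an improvement of $\mathbf a$. For given $\mathbf a$ and $\mathbf b$, this is a polynomial-time test.

*Hardness.* Each utility table of $\mathcal G_\Xi$ has at most eight entries, so the game can be built in polynomial time in either representation. By Lemmas 3.2 and 3.3, it has a strong Nash equilibrium exactly when, for some $\alpha$, no $\beta$ makes $F(\alpha,\beta)$ true. This is the statement $\Xi$. □

Taking $X=\emptyset$ also shows that checking whether a given Nash equilibrium is strong is co-NP-hard, since the all-zero profile is then strong exactly when $F$ is unsatisfiable.

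In $\mathcal G_\Xi$, a player may be a neighbor of many others. The theorem of GGS permits this, although their construction avoids it. We can avoid it too, by copying actions along paths.

**Corollary 3.6** *The hardness in Theorem 3.5 holds even if, in addition, the dependency graph has maximum degree three. In particular, it holds for two actions and symmetric 3-bounded neighborhoods.*

**Proof.** For each node $s$ that is the root or a literal, let $v_1,\dots,v_k$ be the workers of $\mathcal G_\Xi$ whose goals contain the test "$s\in K$". Add new workers $s_1,\dots,s_k$, the *copies* of $s$. The goal of $s_i$ is "$s_{i-1}\in K$", where $s_0=s$. In the goal of $v_i$, replace "$s\in K$" by "$s_i\in K$". The tests "$\bar\ell\notin K$" stay unchanged. The result is a dilemma game of polynomial size.

A self-supporting set of $\mathcal G_\Xi$, together with all copies of its members, is self-supporting in the new game. Conversely, a self-supporting set of the new game that contains a copy of $s$ also contains $s$. The goals are monotone in the replaced tests, so deleting the copies leaves a nonempty set that is self-supporting in $\mathcal G_\Xi$. By Lemma 3.2, one game has a strong Nash equilibrium exactly when the other does.

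It remains to list the possible adjacencies.

- A copy $s_i$ is adjacent to $s_{i-1}$, $s_{i+1}$, and $v_i$.
- A gate is adjacent to its two inputs (or a copy in place of a literal input), and to its parent gate or, for the root, to $r_1$.
- A literal $\ell$ is adjacent to $\ell_1$, to one copy of $r$, and to either $\bar\ell$ or a chooser.
- A chooser is adjacent to two literals.

For the last claim, declare adjacent players to be neighbors of each other. □

In general form, a single worker can evaluate the whole formula.

**Corollary 3.7** *For games in general form with two actions, existence of a pure strong Nash equilibrium is $\Sigma_2^P$-complete even when the dependency graph and hypergraph are both acyclic.*

**Proof.** Membership was shown in Theorem 3.5. For hardness, take the dilemma game with workers $Y\cup\{r,h\}$, where $h$ is new. Let $\beta_K$ be the assignment to $Y$ that makes exactly the variables in $K\cap Y$ true. The goal of $r$ is "$h\in K$ and $F(\alpha,\beta_K)$ is true". Every other worker has the goal "$r\in K$".

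A self-supporting set $K$ must contain $r$, so $F(\alpha,\beta_K)$ is true. Conversely, if $F(\alpha,\beta)$ is true, then $\{r,h\}\cup\beta^{-1}(1)$ is self-supporting. By Lemma 3.2, a strong Nash equilibrium exists exactly when $\Xi$ is true.

The dependency graph is a star centered at $r$. The hyperedge of $r$ contains all players, so attaching the other hyperedges to it shows that the hypergraph is acyclic. □

## 4. Easy Games

Games with one action per player are trivial. The next result shows that the number of neighbors in Theorem 3.5 cannot be lowered either, unless $\mathrm{NP}=\Sigma_2^P$.

**Theorem 4.1** *For games with 1-bounded neighborhood, one can check in polynomial time whether a profile is a strong Nash equilibrium. Hence the existence problem is in NP.*

**Proof.** First check that the given profile $\mathbf a$ is a Nash equilibrium. If it is, then in any improvement each mover has a neighbor who also moves, since otherwise she could gain alone. The movers therefore include a cycle $p_1,\dots,p_k$ with $Neigh(p_i)=\{p_{i+1}\}$, indices taken modulo $k$. Returning all other players to their actions in $\mathbf a$ does not change the payoffs on this cycle, so it leaves an improvement.

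The cycles of the neighbor relation are disjoint and can be listed in polynomial time. For each of them, it suffices to decide whether there are actions $b_i\neq a_{p_i}$ with
$$u_{p_i}(b_i,b_{i+1})>u_{p_i}(\mathbf a)\qquad (i=1,\dots,k).$$
For each choice of $b_1=b_{k+1}$, this is a reachability question in a layered graph. Layer $i$ holds the candidates for $b_i$, and the arcs are the pairs that satisfy the inequality. □

## 5. Conclusion

The $\Sigma_2^P$-hardness of strong equilibria does not rely on any difficulty in finding ordinary equilibria. In a dilemma game, each player either has a constant payoff or has a strictly dominant action, so the Nash equilibria can be read off directly. The existential quantifier selects one of them, and the universal quantifier ranges over the sets of workers who might cooperate. Keeping these two roles apart shortens the proof and gives the optimal numbers of actions and neighbors.
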